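# Rigorous Bounds on the Ground State Phase Diagram of the XY-Spin-Peierls System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We establish two ordered phases of an XY chain with exchange $J$, coupled with strength $\alpha$ to dispersionless quantum phonons of frequency $\omega$. For $\sqrt{\omega J}\ll\alpha\ll\omega$ the chain is not dimerized. It has Néel order and a spin gap at least of order $\alpha^2/\omega$. For $\alpha\gg\max(\omega,\sqrt{\omega J})$ it is dimerized, however small $J$ is. Order therefore appears at a coupling $\alpha_c\le{\rm const}\times\sqrt{\omega J}$ at every frequency, while at high frequency the final onset of dimerization lies between two multiples of $\omega$. The single boundary $\alpha_c\propto\omega^{0.7}$ found numerically cannot extend to high frequency.

---

The spin-Peierls transition of CuGeO$_3$ [1] made the effect of fast phonons on spin chains a practical question. For the XY chain, the density matrix renormalization group (DMRG) study of Caron and Moukouri [2] found a gapless phase and a dimerized phase, separated by a Kosterlitz-Thouless (K-T) line $\alpha_c\propto\omega^{0.7}$. A functional renormalization group calculation later reproduced this power law [3], and other work treated the adiabatic crossover and dispersive phonons [4]. There are hints of a further phase. Fast phonons generate a repulsion between spinless fermions [5,6]. Monte Carlo simulations find the resulting charge order when each bond has its own oscillator [7], and antiferromagnetism in a two-dimensional spinful model [8]. Exact results cover classical phonons [9,10], the weakly coupled Holstein chain [11], and models in higher dimension or with long-range repulsion [12]. We know of no published proof of order for the Hamiltonian of Ref. [2] at finite $\omega$. We give such a proof for two different orders, one of which is absent from its accepted phase diagram.

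We consider $L$ spins $\frac12$, with $J\ge0$, $\alpha>0$ and

$$H=\sum_\ell\Big\{\omega b_\ell^\dagger b_\ell+\big[J+\alpha(b_\ell^\dagger+b_\ell-b_{\ell+1}^\dagger-b_{\ell+1})\big]K_\ell\Big\},\qquad K_\ell=S^X_\ell S^X_{\ell+1}+S^Y_\ell S^Y_{\ell+1}.\tag{1}$$

The phonon space is not truncated. We set $\varepsilon=\alpha/\omega$, $U=\alpha^2/\omega$ and $F_\ell=K_\ell-K_{\ell-1}$. The free-fermion solution for three spins gives $\|sK_{\ell-1}+tK_\ell\|=\frac12\sqrt{s^2+t^2}$. Hence $\|F_\ell\|<1$, and every state obeys

$$\langle K_{\ell-1}\rangle^2+\langle K_\ell\rangle^2\le\tfrac14 .\tag{2}$$

A ground state $\Phi$ of energy $E$ satisfies $b_\ell\Phi=-\alpha(H-E+\omega)^{-1}F_\ell\Phi$, so that

$$\|b_\ell\Phi\|\le\varepsilon.\tag{3}$$

Cutting a bond therefore changes $E$ by a bounded amount, and rings and open chains have the same energy per site.

Let $e(s)$ be the limiting ground state energy per site after adding $-s\sum_\ell(-1)^\ell(b_\ell^\dagger+b_\ell)$ to $H$. It is even and concave, and the spontaneous dimerization is $u=-e'(0^+)$. On a ring, a shift of the oscillators turns this field into an alternating exchange $J_\ell=J+4\varepsilon s(-1)^\ell$ plus a constant $-s^2/\omega$ per site. The spin gap is $\Delta=E(S^Z{=}1)-E(S^Z{=}0)$.

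Two regimes can be expected when $U\gg J$. For $\varepsilon\ll1$ the phonons follow the spins and produce the interaction $-U\sum F_\ell^2$, each term of which is minimized by the Néel states. For $\varepsilon\gg1$ the lattice is nearly classical and favors an alternating displacement. Our result is that both expectations hold for the full Hamiltonian.

**Theorem.** *There are absolute constants $c_0,C_0>0$ such that the following holds when $U\ge C_0J$.*

*(a) If $\alpha\le c_0\omega$, then $u=0$. On long rings with $L$ divisible by four, $\Delta\ge c_0U$. Moreover, every ground state of such a ring that is an eigenvector of translation and of the global spin flip satisfies, for all $\ell,m$,*

$$4(-1)^{\ell-m}\langle S^Z_\ell S^Z_m\rangle\ge1-C_0\left(\frac\alpha\omega+\frac JU\right)\ge\frac12 .\tag{4}$$

*(b) If $\alpha\ge C_0\omega$, then $u\ge\alpha/(200\,\omega)$.*

We begin with part (a). The letter $C$ denotes constants independent of $L$ and, in this part, of all parameters. We allow the alternating exchange $J_\ell$ and assume that $\eta=\varepsilon+\max|J_\ell|/U$ is small. With $b_\ell=(x_\ell+ip_\ell)/\sqrt2$,

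$$H=\frac\omega2\sum_\ell\Big[(x_\ell+\sqrt2\,\varepsilon F_\ell)^2+p_\ell^2-1\Big]-U\sum_\ell F_\ell^2+\sum_\ell J_\ell K_\ell .$$

Let $n_\ell=1$ if spins $\ell$ and $\ell+1$ are parallel, and $n_\ell=0$ otherwise. We call such a bond a wall. Let $R_\ell$ exchange spins $\ell-1$ and $\ell+1$ when they are opposite, and give zero otherwise. Direct multiplication yields

$$-F_\ell^2=-\tfrac12+\tfrac14(n_{\ell-1}+n_\ell)+\tfrac14R_\ell .\tag{5}$$

The operator $R_\ell$ acts only when $n_{\ell-1}\ne n_\ell$, and it then flips the four variables $n_{\ell-2},\dots,n_{\ell+1}$.

The term $R_\ell$ is as large as the wall energy, so it needs a separate bound. Put $T_\ell=n_{\ell-1}n_\ell$, $Q_\ell=(n_\ell-n_{\ell-1})^2-R_\ell$ and $N_w=\sum n_\ell$. Then

$$2N_w-\sum R_\ell=\sum(Q_\ell+2T_\ell).$$

For a wave function $f$, the expectation $\langle Q_\ell\rangle$ is the sum of $|f(c)-f(c')|^2$ over the pairs of configurations exchanged by $R_\ell$.

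A wall at $k$ with a neighboring wall is counted by $T_k+T_{k+1}$. If it has none, apply $R_k$ when $n_{k-2}=0$ and $R_{k+1}$ when $n_{k-2}=1$. In both cases the new configuration $c'$ has $T_{k-1}=1$, and each $c'$ arises at most twice. The inequality $|f(c)|^2\le2|f(c')|^2+2|f(c)-f(c')|^2$ gives

$$\langle n_k\rangle\le\langle T_k+T_{k+1}+4T_{k-1}+2Q_k+2Q_{k+1}\rangle .$$

Summing over $k$ gives $N_w\le4(2N_w-\sum R_\ell)$. Since the $R_\ell$ have nonnegative matrix elements, replacing $f$ by $|f|$ shows that, for every set $I$ of sites,

$$\Big|\Big\langle\sum_{\ell\in I}R_\ell\Big\rangle\Big|\le\tfrac74\langle N_w\rangle .\tag{6}$$

We now decouple the phonons by a Lang-Firsov type transformation, arranged to have finite range. Set $q_\ell=\sqrt2\,\varepsilon p_\ell$ and

$$W=e^{iA/2}e^{iB}e^{iA/2},\qquad A=\sum_{\ell\equiv0,1}q_\ell F_\ell,\qquad B=\sum_{\ell\equiv2,3}q_\ell F_\ell\qquad({\rm mod}\ 4).$$

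Each exponential is a product of commuting local factors. We have

$$W^\dagger(x_\ell+\sqrt2\,\varepsilon F_\ell)W=x_\ell+\sqrt2\,\varepsilon a_\ell,\qquad a_\ell=W^\dagger F_\ell W+iW^\dagger\,\partial W/\partial q_\ell .$$

The operator $a_\ell$ involves a bounded number of neighboring sites. By Duhamel's formula it is bounded, as are its first two derivatives in $q$. The splitting is symmetric, so $W$ agrees with $\exp(i\sum q_mF_m)$ through second order in $q$. Expanding,

$$a_\ell=\sum_m\Gamma_{\ell m}q_m+r_\ell,\qquad\Gamma_{\ell m}=\tfrac i2[F_\ell,F_m]=-\Gamma_{m\ell}.$$

Here $\|r_\ell\|\le C\min(|q|,|q|^2)$ and $\|\partial r_\ell/\partial q\|\le C|q|$, where $|q|$ refers to those neighboring sites. With Eq. (5), the transformed Hamiltonian is

$$H'=W^\dagger HW+\frac{UL}2=D+\sum_\ell\Big(\frac U4R_\ell+\phi_\ell+J_\ell W^\dagger K_\ell W\Big),\qquad D=\sum_\ell\Big(\omega b_\ell^\dagger b_\ell+\frac U2n_\ell\Big),\tag{7}$$

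$$\phi_\ell=2U\sum_{m=\ell+1}^{\ell+2}\Gamma_{\ell m}(x_\ell p_m-x_mp_\ell)+\frac\alpha{\sqrt2}\{x_\ell,r_\ell\}+Ua_\ell^2-U(W^\dagger F_\ell^2W-F_\ell^2).$$

Let $N_\ell$ count the phonons on the support of $\phi_\ell$, and let $P_\ell$ project on $N_\ell=0$. The first term of $\phi_\ell$ conserves the phonon number and annihilates the phonon vacuum. For the second term, we use $\|r_\ell\|\le C|q|$ on general states and $\|r_\ell\|\le C|q|^2$ on the vacuum. The last two terms are bounded by $CU\min(1,|q|)$. Since $\alpha\varepsilon=U$,

$$\pm\phi_\ell\le CU(N_\ell+1),\qquad\|\phi_\ell P_\ell\|\le C\varepsilon U .$$

Define $V_\ell=\frac U4R_\ell+(1-P_\ell)\phi_\ell(1-P_\ell)$. Its second term is bounded in the form sense by $C\varepsilon^2\omega N_\ell$. Using Eq. (6), we can thus write $H'=D+\sum(V_\ell+V'_\ell)$ with

$$\Big|\Big\langle\sum_{\ell\in I}V_\ell\Big\rangle\Big|\le\tfrac78\langle D\rangle\quad\text{for all }I,\qquad\|V'_\ell\|\le C\eta U .\tag{8}$$

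This is the setting of a theorem of Yarotsky (Ref. [13], Theorem 2 and the remark following it). It concerns translation-invariant rings whose sites may be infinite dimensional. Suppose that $D$ is a sum of on-site terms, each with a unique zero-energy ground state and a gap of at least $U/2$. Suppose also that the perturbations have fixed range and obey Eq. (8) with $\eta$ small enough. Then the ground state is unique and has a gap of at least $\gamma U$ for all $L$. Expectations of bounded local observables converge as $L\to\infty$, and the limits are analytic in any parameter on which the perturbation depends analytically. The constant $\gamma$ is fixed in that proof by the bound on polymer weights, so it is uniform in the perturbation.

Our $D$ has two ground states, so we pass to wall variables by Kramers-Wannier duality. States that are even under the global spin flip correspond to wall configurations with $N_w$ even. On them $K_\ell=\frac12(1-n_\ell)\tau_{\ell-1}\tau_{\ell+1}$, where $\tau_k$ flips $n_k$. This formula defines $H'$ for either parity of $N_w$, and the derivation of Eqs. (5)-(8) is unchanged. After grouping the sites in fours, Yarotsky's theorem applies.

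To locate the ground state, multiply the last two terms in the sum of Eq. (7) by a parameter running from 0 to 1. The theorem applies along this path, and the physical subspace with $S^Z=0$ stays invariant. At the start, the ground state has no walls and no phonons. By continuity it remains in that subspace.

Hence the lowest flip-even state $\Phi_e$, of energy $E_e$, has $S^Z=0$, and all other flip-even levels lie above $E_e+\gamma U$. Adding an eigenstate with $S^Z=1$ to its flipped image gives such a level. Therefore $\Delta\ge\gamma U$.

The Néel order follows from this gap. Let $\Phi$ be a ground state of $H'$, of energy $E_0$, that is an eigenvector of the spin flip and of translation by four sites. Equation (8) gives $H'\ge D/8-C\eta UL$, while a Néel state without phonons has energy at most $C\eta UL$. At every site, then,

$$\big\langle\omega b_\ell^\dagger b_\ell+\tfrac U2n_\ell\big\rangle\le C\eta U.\tag{9}$$

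Put $Z_\ell=2(-1)^\ell S^Z_\ell$. It commutes with $D$, and conjugation by it changes a bounded number of terms of $H'$. Each of these is bounded in the form sense by $C\eta U$ plus a multiple of the nearby terms of $D$; for $R_\ell$, use $\pm R_\ell\le n_{\ell-1}+n_\ell$.

Define $\Psi_\ell=Z_\ell\Phi$ if $\Phi$ is odd, and $\Psi_\ell=Z_0Z_\ell\Phi$ if it is even. By Eq. (9), the $\Psi_\ell$ are flip-even unit vectors with energy at most $E_0+C\eta U$. It follows that

$$E_0\le E_e\le E_0+C\eta U,\qquad|\langle\Phi_e|\Psi_\ell\rangle|^2\ge1-C\eta/\gamma .$$

Consequently $|\langle Z_\ell Z_m\rangle|=|\langle\Psi_\ell|\Psi_m\rangle|\ge1-C\eta$. This correlation equals 1 at $m=\ell$ and changes by at most $2\langle n_m\rangle\le C\eta$ when $m$ increases by one, so it stays positive. Finally, $\|(W^\dagger Z_\ell W-Z_\ell)\Phi\|\le C\varepsilon$, and Eq. (4) follows.

The energies $E_e$ and $E_0$ also have the same limit per site. The derivative of $E_e/L$ with respect to the exchange alternation is the expectation of a bounded local observable, whose limit is analytic. Thus $e(s)$ is differentiable at $s=0$. Since it is even, $u=0$. This proves (a).

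We turn to part (b). An expansion in the spin gap is not available here, because the classical dimerized state becomes gapless as $J\to0$. We instead bound the energy of lattice defects directly. On open chains, with

$$y_\ell=\frac{b_\ell^\dagger+b_\ell}{2\varepsilon},\qquad\mu=\frac1{2\varepsilon^2},\qquad j=\frac J{2U},$$

the Hamiltonian $h=H/2U$ reads

$$h=\frac12\sum_\ell\Big(y_\ell^2-\mu^2\frac{\partial^2}{\partial y_\ell^2}-\mu\Big)+\sum_\ell(j+y_\ell-y_{\ell+1})K_\ell .$$

We assume $j\le1/300$ and take $\mu$ small. Equation (3) gives $\langle y_\ell^2\rangle\le4$ in any ground state.

Let $E_L$ be the ground state energy of $h$. Joining two ground states gives $E_{L+L'}\le E_L+E_{L'}$, since rotating one of them by $\pi$ about $Z$ reverses the sign of the new bond energy. Cutting a bond gives $E_{L+L'}\ge E_L+E_{L'}-C$. Hence $e_0=\lim E_L/L$ satisfies

$$0\le E_L-e_0L\le C,\qquad e_0\le-2/\pi^2 .\tag{10}$$

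The last bound uses coherent states at $y_\ell=2(-1)^\ell/\pi$ and the XY ground state with $\langle K_\ell\rangle=-(-1)^\ell/\pi$.

Fix $\rho=1/200$. A bond is a defect, $\chi_\ell=1$, if $y_\ell y_{\ell+1}\ge0$ or $\min(|y_\ell|,|y_{\ell+1}|)\le\rho$. Otherwise $\chi_\ell=0$. A bond is in the bulk if it has at least $d\ge2$ sites on each side. We claim that, for some $d$ and infinitely many $L$,

$$h-\rho\sum_{\ell\in S}\chi_\ell\ \ge\ E_L-3\mu|S|\tag{11}$$

for every set $S$ of bulk bonds at mutual distance at least three. The error in Eq. (11) does not grow with $L$.

The proof uses mirror states, in the spirit of the reflection argument of Lieb and Nachtergaele [10]. Write a state in Schmidt form $\sum s_i\,u_i\otimes v_i$ across a bond with $\langle K\rangle=k$. Let $M^X,M^Y$ be the matrices of the spin just left of the bond in the vectors $u_i$, and put

$$\kappa=\sum_{a=X,Y}\sum_{i,i'}s_is_{i'}|M^a_{ii'}|^2 .$$

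From $2s_is_{i'}\le s_i^2+s_{i'}^2$ we get $\kappa\le\frac12$, and the same holds for the analogous quantity $\kappa'$ on the right. The Schwarz inequality gives $k^2\le\kappa\kappa'$, so

$$2k^2\le\kappa\le\tfrac12 .\tag{12}$$

Let $\theta$ be reflection through the bond, combined with $y\to-y$, time reversal and, optionally, a rotation by $\pi$ about $Z$. The state $\sum s_i\,u_i\otimes\theta u_i$ reproduces the left half and its mirror image. Its central bond has $\langle K\rangle=\pm\kappa$, with the sign at our disposal.

Let $m_n$ be the infimum of the lowest level of $h-\rho\sum_S\chi_\ell-e_0L$ over all $L\ge d$ and all allowed $S$ with $n$ elements. It is finite by Eq. (10). Label the median bond of $S$ as $(0,1)$, so that $n'=\lfloor(n-1)/2\rfloor$ and $n''=\lceil(n-1)/2\rceil$ bonds of $S$ lie on its two sides.

Drop the kinetic and zero-point terms of the oscillators $-1,0,1,2$. This gives a lower bound on the energy, up to $2\mu$, and these four coordinates become numbers. Conversely, a coherent state centered at $y$ has oscillator energy $y^2/2$, so a frozen oscillator can be restored at no cost. If $\chi_0=0$, restoring all four gives a trial state for $m_{n-1}$.

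Suppose now that $\chi_0=1$. By symmetry we may assume $|y_1|\le|y_0|$. Restore oscillator $-1$, take any state of the quantum variables, and put $k_\ell=|\langle K_\ell\rangle|$. Apart from the term $-\rho\chi_0$, its energy is

$$\mathcal E=E_<+E_>+\sum_{\ell=0}^2\Big(\tfrac12y_\ell^2+y_\ell\langle F_\ell\rangle\Big)+j\langle K_0+K_1\rangle ,$$

where $E_<$ and $E_>$ collect all remaining terms on the left and on the right.

If $y_0y_1\ge0$, then $|y_0-y_1|=|y_0|-|y_1|$. The terms $\ell=0,1$ of the sum are then at least

$$\tfrac12y_0^2-|y_0|(k_{-1}+k_0)+\tfrac12y_1^2-|y_1|(k_1-k_0).$$

If instead $|y_1|\le\rho$, the term $\ell=1$ is at least $-\rho$. In both cases, minimizing over the coordinates gives

$$\mathcal E\ge E_<+E_>-\tfrac12(k_{-1}+k_0)^2-\tfrac12(k_1+k_2)^2-\tfrac12(k_1-k_0)^2-\rho-j.\tag{13}$$

Now discard site 1. Join the sites $\ell\le0$ to their mirror image, and separately join the sites $\ell\ge2$ to theirs. In the first chain, place the two central oscillators in coherent states at $z$ and $-z$. Half its energy is

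$$E_<+\tfrac12z^2-z\langle K_{-1}\rangle\pm(z+\tfrac12j)\kappa .$$

We optimize $z$ and the sign, and treat the second chain in the same way. By Eq. (12), the energies of the two chains satisfy

$$\tfrac12(\mathcal E'+\mathcal E'')\le E_<+E_>-\tfrac12(k_{-1}+2k_0^2)^2-\tfrac12(k_2+2k_1^2)^2+\tfrac12j.\tag{14}$$

Equation (2) implies $2k_{-1}\le1-2k_0^2$ and $k_0\le\frac12$. Therefore

$$\tfrac12\big[(k_{-1}+k_0)^2-(k_{-1}+2k_0^2)^2\big]\le\tfrac34k_0(1-2k_0)=\tfrac3{32}-\tfrac32(k_0-\tfrac14)^2,$$

and likewise on the right with $k_1$. Since $\frac12(k_1-k_0)^2\le(k_0-\frac14)^2+(k_1-\frac14)^2$, Eqs. (13) and (14) give

$$\mathcal E-\tfrac12(\mathcal E'+\mathcal E'')\ge-\tfrac3{16}-\rho-\tfrac32j .$$

The new chains have mean length $L-1$. After subtracting $e_0$ per site, the difference becomes at least

$$\frac2{\pi^2}-\frac3{16}-\frac1{200}-\frac1{200}>\frac1{200}=\rho ,$$

which pays for the term $-\rho\chi_0$. The new chains carry allowed sets of $2n'$ and $2n''$ bonds. Hence

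$$m_n\ge\min\big\{m_{n-1},\ \tfrac12(m_{2n'}+m_{2n''})\big\}-2\mu .$$

The sequence $m_n+2\mu n$ obeys the same inequality without the last term. Since $2n'<n$ and $2n''\le n$, induction gives $m_n\ge m_0-2\mu n$. If $2n''=n$, one first moves the term $m_n$ to the left side.

As $d$ grows, $m_0$ tends to $\liminf(E_L-e_0L)$, which is finite. For large $d$, infinitely many $L$ therefore have $E_L-e_0L\le m_0+\mu$. This proves Eq. (11).

We next convert Eq. (11) into long-range order by a Peierls argument in space and imaginary time, with exponential estimates in the manner of Ref. [14]. After a Wigner-Jordan transformation, the spin trace for a given phonon history is a limit of determinants $\det(1+\prod e^{A_i})$. Each $A_i$ is real, symmetric and connects only opposite sublattices. Such determinants are nonnegative [15]; for odd $L$ one adds an uncoupled site. The histories $y_\ell(\tau)$ thus have a probability distribution, whose zero-temperature limit describes the equal mixture of ground states.

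A cell is a bulk bond $(\ell,\ell+1)$ times a time interval $[n/\mu,(n+1)/\mu]$. Call it mixed if $\sigma=(-1)^\ell\,{\rm sgn}\,y_\ell$ is not the same at its four corners. At each time in a mixed cell, either $\chi_\ell=1$, or one of the two coordinates differs by more than $\rho$ from one of its corner values. A mixed cell is therefore of at least one of two types:

1. $\chi_\ell=1$ for at least half of the interval.
2. For some corner, the difference exceeds $\rho$ for at least one eighth of the interval.

Take $N$ cells whose bonds are congruent modulo three. Writing the expectation as a product of semigroups and using Eq. (11) gives

$$\Big\langle\exp\Big(\rho\sum_{\rm cells}\int\chi_\ell\,d\tau\Big)\Big\rangle\le e^{3N}.$$

So all $N$ cells are of type 1 with probability at most $e^{(3-\rho/2\mu)N}$.

For type 2, note that the real part of $e^{-g\cdot y}h\,e^{g\cdot y}$ is $h-\mu^2|g|^2/2$. For step functions $g_\ell(\tau)$ this gives

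$$\Big\langle\exp\sum_\ell\int g_\ell\,dy_\ell\Big\rangle\le\exp\Big(\frac{\mu^2}2\sum_\ell\int g_\ell^2\,d\tau\Big).\tag{15}$$

The indicator of type 2 is at most

$$8\mu\sum_{\rm corners}\sum_\pm\int d\tau\ e^{(\rho/\mu)(\pm\delta y-\rho)},$$

where $\delta y$ is the difference from the corner value. Multiply over the cells and apply Eq. (15) to each term. The probability that all $N$ cells are of type 2 is at most $w^N$, with $w=64e^{-\rho^2/2\mu}$. This also exceeds the bound for type 1.

Among any $N$ mixed cells, at least $N/6$ share a residue class and a type. Any $N$ given cells are thus all mixed with probability at most $2^{N+1}w^{N/6}$.

Suppose $\sigma_\ell\ne\sigma_m$ at two bulk sites at time zero. Then a self-avoiding path of mixed cells either encircles one of them, or runs from the segment between them to the edge of the bulk or to infinity. Infinite paths have probability zero for small $w$. There are at most $CN3^N$ finite paths of length $N$, since a path reaching the edge starts within distance $N$ of it. Therefore

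$${\rm Prob}(\sigma_\ell\ne\sigma_m)\le C\sum_{N\ge1}N\,6^Nw^{N/6},$$

with $C$ absolute. This tends to zero with $\mu$, uniformly in $\ell$, $m$, $j$ and the selected lengths $L$.

Equation (11) also gives $\langle\chi_\ell\rangle\le3\mu/\rho$. Thus $\sigma_m(-1)^\ell y_\ell>\rho$ outside an event of small probability $\xi$. Its mean is at least $\rho(1-\xi)-2\sqrt\xi\ge\rho/2$. For $O=\sum(-1)^\ell y_\ell$, some ground state $\Phi$ then has

$$\langle|O|\rangle\ge\rho L/2-Cd .$$

A trial state of the kind used in Ref. [16] completes the proof. For $t>0$, the normalized vector $e^{\pm tO}\Phi$ has energy $E_L+\mu^2t^2L/2$. For one of the signs, Jensen's inequality gives $\ln\langle e^{\pm2tO}\rangle\ge2t\langle|O|\rangle-\ln2$. By convexity in $t$, the mean of $\pm O$ in that vector is at least $\langle|O|\rangle-(\ln2)/2t$. The field $s$ couples to $2\varepsilon O$. Letting $L\to\infty$ and then $t\to0$ gives $e(s)\le e(0)-\varepsilon\rho|s|$. Hence $u\ge\varepsilon/200$, which proves (b).

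The theorem gives two bounds on the phase diagram for $J>0$. Let $\alpha_c$ be the infimum of the couplings at which the chain has a spin gap or is dimerized. Let $\alpha_d$ be the infimum of the couplings above which it is always dimerized. If $\omega\ge C_0J/c_0^2$, part (a) applies throughout $\sqrt{C_0\omega J}\le\alpha\le c_0\omega$. If $\omega$ is smaller, part (b) applies once $\alpha^2$ exceeds a fixed multiple of $\omega J$. Therefore

$$\alpha_c\le C\sqrt{\omega J}\quad\text{for all }\omega,\qquad c_0\omega\le\alpha_d\le C_0\omega\quad\text{for }\omega\ge C_0J/c_0^2 .\tag{16}$$

The scale $\sqrt{\omega J}$ is the one suggested by perturbative elimination of the phonons [5,17]. Equation (16) makes it a rigorous upper bound, and adds a second boundary with exponent exactly one. A law $\alpha_c\propto\omega^{0.7}$ violates the first bound at large $\omega/J$, so it can hold only as a fit over a limited range. The saturation of the gap near $J$ reported in Ref. [2] is also limited in range, since the Néel phase contains gaps of order $\omega\gg J$. If the first ordered phase remains dimerized at high frequency, as the DMRG data suggest, then dimerization is reentrant.

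We have not proved that the weak-coupling phase is gapless, or that it ends at a K-T transition, so we have no lower bound on $\alpha_c$. We also do not determine the nature of the transition at $\alpha_d$. The constants are not optimized and are too crude for comparison with materials.

In conclusion, the XY-spin-Peierls system with fully quantum phonons has a gapped Néel phase as well as a dimerized one. At high frequency, order appears no later than $\alpha\sim\sqrt{\omega J}$, while the strong-coupling spin-Peierls phase begins only at $\alpha\sim\omega$.

---

[1] M. Hase, I. Terasaki and K. Uchinokura, Phys. Rev. Lett. **70**, 3651 (1993).

[2] L. G. Caron and S. Moukouri, Phys. Rev. Lett. **76**, 4050 (1996); cond-mat/9604054.

[3] H. Bakrim and C. Bourbonnais, Phys. Rev. B **76**, 195115 (2007); arXiv:0708.0012.

[4] R. Citro, E. Orignac and T. Giamarchi, cond-mat/0411256; W. Barford and R. J. Bursill, cond-mat/0508227.

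[5] E. Fradkin and J. E. Hirsch, Phys. Rev. B **27**, 1680 (1983).

[6] J. Sous, M. Chakraborty, C. P. J. Adolphs, R. V. Krems and M. Berciu, arXiv:1703.01696. This work obtains the interactions of Eq. (5) for two particles.

[7] M. Weber, F. Parisen Toldin and M. Hohenadler, Phys. Rev. Research **2**, 023013 (2020).

[8] *The two-dimensional optical Su-Schrieffer-Heeger model: ground state and thermodynamic properties*, arXiv:2511.02707.

[9] T. Kennedy and E. H. Lieb, Phys. Rev. Lett. **59**, 1309 (1987).

[10] E. H. Lieb and B. Nachtergaele, Phys. Rev. B **51**, 4777 (1995).

[11] G. Benfatto, G. Gallavotti and J. L. Lebowitz, chao-dyn/9505010.

[12] N. Macris and C.-A. Piguet, cond-mat/9906008; T. Miyao, S. Okida and H. Tominaga, arXiv:2104.03530.

[13] D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006); math-ph/0412040.

[14] J. Fröhlich and E. H. Lieb, Commun. Math. Phys. **60**, 233 (1978).

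[15] L. Wang, Y.-H. Liu, M. Iazzi, M. Troyer and G. Harcos, Phys. Rev. Lett. **115**, 250601 (2015); arXiv:1506.05349.

[16] T. A. Kaplan, P. Horsch and W. von der Linden, J. Phys. Soc. Jpn. **58**, 3894 (1989).

[17] K. Kuboki and H. Fukuyama, J. Phys. Soc. Jpn. **56**, 3126 (1987).
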